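# Amplitudes and persistence of the collective modes excited by a vortex ring in a trapped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the collective response of a trapped condensate to an imprinted vortex ring from the three-dimensional Gross-Pitaevskii equation, with controlled errors in the Thomas-Fermi limit. The dipole amplitude is obtained explicitly. For every trap aspect ratio it vanishes at exactly one ring radius, which lies below the equilibrium radius and equals $0.309R_{TF}$ in a spherical trap. Infinitely many higher modes are excited at every radius, and we give all their amplitudes. We prove that each mode keeps its amplitude and phase over any fixed number of ring periods, although a ring period contains a diverging number of trap periods. Kelvin waves change the dipole amplitude by an amount that is independent of their wave number at leading order, and they never change the dipole frequency.

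## I. INTRODUCTION

Vortex rings have been observed in trapped Bose-Einstein condensates [1], where they circulate slowly around an equilibrium radius [2–5]. The cloud also has fast collective modes. The dipole mode is fixed at the trap frequency by Kohn's theorem [6], and the hydrodynamic spectrum was found by Stringari [7].

Center-of-mass motion accompanying a ring was noticed in Ref. [2] and studied numerically by Bai, Xing, Yang, Yang and Liu [8]. They found that its amplitude depends on the ring radius, the interaction and the aspect ratio. It vanishes at a radius that grows linearly with the Thomas-Fermi (TF) radius. They also reported that Kelvin waves act according to the parity of their wave number, and that strong ones alter the frequency.

To our knowledge these findings have no analytic theory. The momentum of a ring has been calculated in cylindrical geometries [4,9], and mode splittings by a straight vortex have been obtained perturbatively [10]. Rigorous acoustic limits are known for uniform [11] and periodic [12] backgrounds. Rigorous vortex dynamics is known in planar traps [13] and for specially constructed filaments in a uniform fluid [14]. These results do not describe the collective modes of a trapped cloud containing a moving ring.

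Here we determine those modes. Section II sets up the model. Section III gives the dipole amplitude and its unique zero. Section IV treats all other modes and proves their persistence. Section V deals with Kelvin waves, where two conclusions of Ref. [8] need correction, and Section VI summarizes. The Appendix proves the estimate needed for long times.

## II. MODEL OF THE IMPRINTED RING

We measure time in $1/\omega_\perp$ and length in the radial TF radius $R_{TF}$, defined by the chemical potential. Put

$$\varepsilon=a_0^2/R_{TF}^2,\qquad L=\ln(1/\varepsilon),\qquad \lambda=\omega_z/\omega_\perp ,$$

where $a_0$ is the radial oscillator length. In cylindrical coordinates $(r,\beta,z)$ the Gross-Pitaevskii equation (GPE) becomes

$$i\varepsilon\,\partial_t\psi=-\tfrac{\varepsilon^2}{2}\Delta\psi+\left(V+|\psi|^2-\tfrac12\right)\psi,\qquad V=\tfrac12(r^2+\lambda^2z^2).\tag{1}$$

The TF limit is $\varepsilon\to0$. Constants $C$ are independent of $\varepsilon$ and $t$.

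Let $\rho=(\frac12-V)_+$ be the TF density, $D=\{\rho>0\}$ the cloud, and $U=(V-\frac12)_+$. Define

$$|\psi|^2=\rho+\varepsilon\sigma,\qquad J=\mathrm{Im}(\bar\psi\nabla\psi),\qquad S_{jk}=\mathrm{Re}(\partial_j\bar\psi\,\partial_k\psi).$$

Equation (1) is globally well posed for $\psi\in H^1$ with $|x|\psi\in L^2$ [15]. It conserves the norm and

$$E=\int\left(\tfrac12|\nabla\psi|^2+\tfrac12\sigma^2+\varepsilon^{-2}U|\psi|^2\right).\tag{2}$$

Thus $E\le CL$ implies

$$\|\nabla\psi\|_2+\|\sigma\|_2\le CL^{1/2},\qquad \int U|\psi|^2\le C\varepsilon^2L .\tag{3}$$

The ground state $\eta\ge0$ minimizes $E$. It is axisymmetric and even in $z$, and it satisfies $\eta^2\le\frac12$. Its energy is $E_0=O(L)$, as shown in the Appendix.

Insert $|\psi|^2=\rho+\varepsilon\sigma$ into the local mass and momentum balances, and use $\rho\nabla\rho=-\rho\nabla V$. For smooth compactly supported $f$ and $W$ this gives the exact identities

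$$\frac{d}{dt}\int\sigma f=\int J\cdot\nabla f,\tag{4}$$

$$\frac{d}{dt}\int J\cdot W=\int\sigma\,(\rho\,\mathrm{div}W-W\cdot\nabla V)+\varepsilon\int\left(S:DW+\tfrac12\sigma^2\mathrm{div}W-\tfrac14|\psi|^2\Delta\,\mathrm{div}W\right).\tag{5}$$

They also hold for $f=z$ and $W=e_z$.

The ring of radius $R=R_v/R_{TF}\in(0,1)$ used in Ref. [8] has the phase

$$\theta=\mathrm{atan2}(z,r-R)-\mathrm{atan2}(z,r+R).\tag{6}$$

More generally, let $e^{i\theta}$ be smooth away from a set $\Gamma$, which consists of a smooth embedded closed curve $\gamma\subset D$ and possibly the $z$ axis. Assume $|\nabla\theta|\le C(1+1/d)$, where $d$ is the distance to $\Gamma$. Fix a smooth function $0\le\chi\le1$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The *imprinted state* is

$$\psi_0=\eta\,\chi(d/\varepsilon)\,e^{i\theta}.\tag{7}$$

**Lemma 1.** (a) Every state $|\psi_0|e^{i\theta}$ with $E\le CL$ satisfies $\|J-\rho\nabla\theta\|_1\le C\varepsilon L$.

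(b) The state (7) has $E\le CL$. If $\Gamma=\gamma$ and $|\nabla\theta|\le d^{-1}+C(1+d^{-1/2})$, as holds for (6), then

$$E\le E_0+\pi\ell L+o(L),\qquad \ell=\int_\gamma\rho\,ds .\tag{8}$$

*Proof.* (a) Fix a ball containing $\bar D$. Outside it, Eq. (3) and the Cauchy-Schwarz inequality give $\int|J|\le C\varepsilon L$. Inside it and for $d>\varepsilon$, we have $J-\rho\nabla\theta=\varepsilon\sigma\nabla\theta$, and $\nabla\theta$ has $L^2$ norm $O(L^{1/2})$ there. The remaining tube has volume $O(\varepsilon^2)$ and carries $\int|\psi|^2\le C\varepsilon^2L^{1/2}$. It contributes $O(\varepsilon L)$ to $\int|J|$ and $O(\varepsilon)$ to $\int\rho|\nabla\theta|$.

(b) The equation for $\eta$ gives the splitting [16]

$$E(\eta u)=E_0+\tfrac12\int\left[\eta^2|\nabla u|^2+\varepsilon^{-2}\eta^4(1-|u|^2)^2\right].$$

By (3), the exterior of the ball contributes $O(L)$ in general and $o(1)$ if $\Gamma=\gamma$. Inside the ball, the terms due to the core profile are $O(1)$. The rest is at most $\frac12\int_{d>\varepsilon}\eta^2|\nabla\theta|^2$. Replacing $\eta^2$ by $\rho$ costs $O(L^{1/2})$, because $\|\eta^2-\rho\|_2\le C\varepsilon L^{1/2}$ and $|\nabla\theta|^2$ has $L^2$ norm $O(1/\varepsilon)$ there. Integration in tubular coordinates gives both bounds. ∎

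Relaxing the modulus at fixed phase and norm only lowers $E$, so the lemma also covers such relaxed states.

## III. DIPOLE OSCILLATION

Taking $f=z$ and $W=e_z$ in (4) and (5) gives Kohn's theorem for the center of mass:

$$Z_{\rm c.m.}(t)=Z_{\rm c.m.}(0)\cos\lambda t+A\sin\lambda t,\qquad A=\frac{\varepsilon}{\lambda}\,\frac{\int J_z(0)}{\int|\psi_0|^2}.\tag{9}$$

**Theorem 1.** Let $\psi_0$ have the phase (6), a modulus even in $z$, and $E\le CL$. Then $Z_{\rm c.m.}=A\sin\lambda t$ for all $t$, with

$$A=\tfrac{15}{4}\,\varepsilon F_\lambda(R)+O(\varepsilon^2L),\qquad F_\lambda(R)=\iint_{\mathbb R^2}\frac{|x|\,(1-x^2-\lambda^2z^2)_+\,(x-R)}{(x-R)^2+z^2}\,dx\,dz .\tag{10}$$

For every $\lambda>0$, the function $F_\lambda$ has exactly one zero $R_*(\lambda)$ in $(0,1)$. It is positive below this zero and negative above it, and $R_*<1/\sqrt3$. In a spherical trap,

$$F_1(R)=\frac{(1+R^2)^3\arctan R}{6R^2}-\frac1{6R}+\frac{4R}{9}-\pi R^2+\frac{R^3}{6}+\frac{\pi R^4}{3},\tag{11}$$

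and $R_*(1)\approx0.309$.

*Proof.* Differentiate (6) in $z$ and substitute $x=-r$ in the second term. This gives $\int\rho\,\partial_z\theta=\pi F_\lambda$. By (3), $\int|\psi_0|^2=4\pi/(15\lambda)+O(\varepsilon L)$. Equation (9) and Lemma 1(a) now give (10).

To locate the zero, decompose the cloud into elliptic shells $x+iz=(R/v)\,w(\alpha)$, where $w=\cos\alpha+i\lambda^{-1}\sin\alpha$. Then

$$\frac{F_\lambda(R)}{R^2}=\int_R^\infty\Big(1-\frac{R^2}{v^2}\Big)\frac{g(v)}{v^3}\,dv,\qquad g(v)=\frac1\lambda\int_0^{2\pi}|\cos\alpha|\,\mathrm{Re}\frac{1}{w-v}\,d\alpha .\tag{12}$$

Symmetrizing under $w\to-w$ replaces $1/(w-v)$ by $v/(w^2-v^2)$. Moreover,

$$\mathrm{Re}(w^2-v^2)=(1+\lambda^{-2})(\cos^2\alpha-c^2),\qquad c^2=\frac{v^2+\lambda^{-2}}{1+\lambda^{-2}}.$$

For $v>1$ we have $c>1$, so $g(v)<0$.

For $|v|<1$ we have $\int_0^{2\pi}d\alpha/(w-v)=0$. Indeed, with $\zeta=e^{i\alpha}$, the polynomial $\zeta(w-v)$ is quadratic in $\zeta$ and has winding number two. Both roots therefore lie in the unit disc, and the residues sum to zero. Hence, for $0<v<1$,

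$$\frac{g(v)}{v}=\frac1\lambda\int_0^{2\pi}(|\cos\alpha|-c)\,\mathrm{Re}\frac1{w^2-v^2}\,d\alpha>0,$$

since the two factors have the same sign. The limit as $v\to0$ is also positive, so (12) gives $F_\lambda>0$ for small $R$.

We next use a standard variation-diminishing argument. Suppose that $F_\lambda(R_0)\le0$ and $R_0<R<1$. The ratio $k(v)=(v^2-R^2)_+/(v^2-R_0^2)$ is nondecreasing for $v>R_0$. Thus $[k(v)-k(1)]g(v)\le0$, with strict inequality for $v>1$. Equation (12) gives

$$F_\lambda(R)/R^2<k(1)F_\lambda(R_0)/R_0^2\le0 .$$

There is therefore at most one zero.

Now let $R\ge1/\sqrt3$. At fixed $z$ in the cloud, put $\phi(x)=|x|(b^2-x^2)_+$ with $b^2=1-\lambda^2z^2$. The $x$ integral in (10) equals

$$\int_0^\infty[\phi(R+u)-\phi(R-u)]\,\frac{u\,du}{u^2+z^2}.$$

If $R+u\ge b$, the bracket is nonpositive and does not vanish identically. Otherwise $u<R$, and the bracket equals $2u(b^2-3R^2-u^2)<0$. So $F_\lambda(R)<0$, and by continuity a zero exists below $1/\sqrt3$.

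For $\lambda=1$, expand $1/(w-v)$ in a geometric series and use $\int_0^{2\pi}|\cos\alpha|\cos2j\alpha\,d\alpha=4(-1)^{j+1}/(4j^2-1)$. The sum is

$$g(v)=2(1+v^{-2})\left[\arctan v-\tfrac\pi2\mathbf 1_{v>1}\right]-2/v .$$

Integration in (12) gives (11). ∎

In physical units the leading amplitude is $\frac{15}{4}(a_0^2/R_{TF})F_\lambda(R_v/R_{TF})$. This single formula contains the dependence on radius, interaction and aspect ratio. It explains the straight line $R_v=R_*R_{TF}$ of zero amplitude found in Ref. [8], and the phase jump from $0$ to $\pi$ across it. For the spherical trap with $N=4\times10^4$ used there, $R_{TF}\approx4.82a_0$ and $\varepsilon\approx0.043$. We predict $R_v\approx1.49a_0$ with no fitted parameter, against the reported $1.57a_0$.

The ring is in equilibrium at $R_{eq}=1/\sqrt3$ [2]. Since $R_*<R_{eq}$, the "stationary" and "integrated" regimes of Ref. [8] are distinct in every trap.

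The zero depends on how the ring is prepared. If (6) is replaced by the Biot-Savart phase of the same ring, then $\nabla\theta=\mathrm{curl}\,\mathbf a$ with $\mathbf a\cdot e_\beta<0$. Hence $\int\rho\,\partial_z\theta=\int_Dr\,\mathbf a\cdot e_\beta<0$ at every radius.

## IV. HIGHER COLLECTIVE MODES

Stringari's modes [7] solve

$$-(\tfrac12-V)\Delta f+\nabla V\cdot\nabla f=\Omega^2f .\tag{13}$$

The operator on the left does not raise the degree of a polynomial. On polynomials it is symmetric in $L^2(D)$, with quadratic form $\int\rho|\nabla f|^2$. The polynomials therefore have an orthogonal basis of modes, and $\Omega>0$ except for the constant.

Fix a nonconstant mode and multiply it by a smooth cutoff equal to one near $\bar D$, keeping the name $f$. Set

$$q=\int\sigma f,\qquad p=\int J\cdot\nabla f,\qquad \mathcal E_f(t)=q(t)-q(0)\cos\Omega t-\frac{p(0)}{\Omega}\sin\Omega t .$$

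Thus $\mathcal E_f$ measures the departure from free oscillation.

A vortex line with unit tangent $\mathbf t$ moves on the slow time $\tau=\varepsilon Lt/2$, with the local induction velocity [3,5]

$$\mathbf t\times\partial_s\mathbf t+\nabla\ln\rho\times\mathbf t .\tag{14}$$

This flow conserves $\ell$. For a coaxial circle oriented as in (6), it reads $dr/d\tau=\partial_z\ln(r\rho)$ and $dz/d\tau=-\partial_r\ln(r\rho)$. The ring then follows a closed level curve of $r\rho$ for all $\tau$, with a period of order $1/(\varepsilon L)$ in $t$.

**Theorem 2.** (a) Every solution of (1) satisfies $|\mathcal E_f(t)|\le C\varepsilon(E+1)|t|$.

(b) Let $\gamma_\tau$, $0\le\tau\le T$, be a smooth family of embedded closed curves in $D$ with normal velocity (14). Suppose that the initial data satisfy (8) for $\gamma_0$, and that $\mathrm{curl}(J/\rho)\to2\pi\mathbf t\,ds|_{\gamma_0}$ as distributions in $D$. Then

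$$\sup_{0\le t\le2T/(\varepsilon L)}|\mathcal E_f(t)|\to0\qquad(\varepsilon\to0).\tag{15}$$

No symmetry of the curve or of the data is required.

*Proof.* The function $m_f=\rho\Delta f-\nabla V\cdot\nabla f+\Omega^2f$ is Lipschitz, has compact support, and vanishes on $D$ by (13). Hence $|m_f|\le CU$. Outside $D$ we have $\sigma=|\psi|^2/\varepsilon$. Equations (4) and (5) with $W=\nabla f$ therefore give $\dot q=p$ and

$$\ddot q+\Omega^2q=\varepsilon\mathcal R,\qquad \mathcal R=\int\left(S:D^2f+\tfrac12\sigma^2\Delta f+\varepsilon^{-2}m_f|\psi|^2-\tfrac14|\psi|^2\Delta^2f\right).\tag{16}$$

By (2), $|\mathcal R|\le C(E+1)$. Part (a) follows from

$$\mathcal E_f(t)=\frac\varepsilon\Omega\int_0^t\sin\Omega(t-t')\,\mathcal R(t')\,dt' .\tag{17}$$

The force $\mathcal R$ is of order $L$. If it were resonant, it would change $q$ by order one within a ring period. The Appendix excludes this by proving that, uniformly on $[0,T]$,

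$$\mathcal R=c_\varepsilon+\pi L\int_{\gamma_\tau}\rho\,(I-\mathbf t\otimes\mathbf t):D^2f\,ds+o(L),\tag{18}$$

where $c_\varepsilon=O(L)$ is independent of time. The first two terms equal $L$ times a function bounded in $C^1[0,T]$. One integration by parts shows that they contribute $O(\varepsilon L)$ to (17). The last term contributes at most $\varepsilon\cdot o(L)\cdot2T/(\Omega\varepsilon L)=o(1)$. ∎

**Corollary.** For the imprinted ring defined by (6) and (7),

$$q(t)=\frac{I_f}{\Omega}\sin\Omega t+o(1),\qquad I_f=2R\int_D\frac{f\,z\,[1-\lambda^2R^2+(\lambda^2-3)r^2-2\lambda^2z^2]}{(r^2+z^2+R^2)^2-4R^2r^2}\,d^3x ,\tag{19}$$

uniformly for $0\le t\le2T/(\varepsilon L)$, for any fixed $T$. The error is also $O(\varepsilon L(1+t))$. For every $R$ and $\lambda$, infinitely many $I_f$ are nonzero.

*Proof.* Lemma 1 verifies the hypotheses of Theorem 2 and gives $p(0)=I_f+O(\varepsilon L)$, where $I_f=-\int f\,\mathrm{div}(\rho\nabla\theta)$. In $D$,

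$$\mathrm{div}(\rho\nabla\theta)=(\rho/r-r)\,\partial_r\theta-\lambda^2z\,\partial_z\theta ,$$

which yields the stated integral. Applying (16) to the stationary solution $\eta$ shows that its value of $q$ is $O(\varepsilon L)$. The core changes this by $O(\varepsilon)$, so $q(0)=O(\varepsilon L)$.

If only finitely many $I_f$ were nonzero, $\mathrm{div}(\rho\nabla\theta)$ would be a polynomial on $D$, because polynomials are dense in $C(\bar D)$. But it is a nonzero cubic divided by a quartic. ∎

This makes the "independent" regime of Ref. [8] precise for the whole hydrodynamic spectrum. Only axisymmetric modes odd in $z$ appear at leading order. At $R=R_*$ the center of mass rests, but the cloud still oscillates in infinitely many shape modes.

## V. EFFECT OF KELVIN WAVES

The deformed ring of Ref. [8] has the phase

$$\theta_n=\theta(r-B_{xy}\sin n\beta,\;z-B_z\cos n\beta),\qquad n\ge1,\tag{20}$$

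with $\theta(r,z)$ given by (6). We take $0\le B_{xy}<R$ and keep the ring inside $D$. This phase depends on $\beta$ even at $r=0$, so the axis must be included in $\Gamma$.

**Theorem 3.** (a) Consider finite-energy states $\eta(r,z)\Psi(r,z,n\beta)$, with a fixed $\Psi$ that is $2\pi$-periodic in its last argument. At every $\varepsilon$, the whole trajectory $Z_{\rm c.m.}(t)$ is the same for all $n\ge1$.

(b) Any state with phase (20) and $E\le CL$ has $A=\frac{15}4\varepsilon F^K+O(\varepsilon^2L)$, where $F^K$ is independent of $n$. For small deformations,

$$F^K=F_\lambda+\tfrac14(B_{xy}^2-B_z^2)F_\lambda''-\tfrac\pi2B_z^2(1-3R^2)+O(B_{xy}^4+B_z^4).\tag{21}$$

For a helical wave, $B_{xy}=B_z=B$, we have exactly

$$F^K=F_\lambda(R)-\tfrac\pi2(1-3R^2)B^2+\tfrac{\pi}{16}(3+\lambda^2)B^4 .\tag{22}$$

*Proof.* (a) The integrands of the norm, of $\int z|\psi|^2$ and of $\int J_z$ depend on $\beta$ only through $n\beta$. Their integrals are thus independent of $n$, and (9) applies.

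(b) Define

$$\Phi(r',z')=\iint_{r>0}\frac{2r\rho\,(r-r')}{(r-r')^2+(z-z')^2}\,dr\,dz ,$$

so that $F_\lambda(R)=\Phi(R,0)-\Phi(-R,0)$. Lemma 1(a) and the substitution $\varphi=n\beta$ give the stated amplitude, with

$$F^K=\frac1{2\pi}\int_0^{2\pi}\big[\Phi(R+B_{xy}\sin\varphi,B_z\cos\varphi)-\Phi(-R+B_{xy}\sin\varphi,B_z\cos\varphi)\big]\,d\varphi .$$

The function $\Phi$ is a derivative of a planar logarithmic potential. It is harmonic for $r'<0$. Inside the half-ellipse $r'>0$, $\rho>0$, its planar Laplacian is

$$\Delta\Phi=-2\pi(1-3r'^2-\lambda^2z'^2).$$

Taylor expansion gives (21). For a helical wave the integral is a mean over circles of radius $B$. Since $\Delta^3\Phi=0$ in both discs, each mean equals $\Phi+B^2\Delta\Phi/4+B^4\Delta^2\Phi/64$ at the center. This is (22). ∎

A weak helical wave therefore reduces $|A|$ for $R<R_*$ and for $R>R_{eq}$, but increases it in between.

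The initial wave function written in Ref. [8] has the form in part (a), and keeps that form when a core is added on the axis. It cannot show a parity effect. If its modulus is relaxed, part (b) confines any dependence on a fixed $n$ to the $O(\varepsilon^2L)$ remainder.

The varying dipole frequency and amplitude reported there for strong Kelvin waves are incompatible with (9). That equation holds for every solution of (1), even if the ring breaks up.

For the higher modes, Theorem 2(a) applies to (20), but Theorem 2(b) does not, because the axis carries extra energy of order $L$. Theorem 2(b) does apply to the same deformed ring imprinted with its Biot-Savart phase, for as long as (14) keeps it smooth, embedded and inside $D$.

## VI. CONCLUSIONS

The dipole amplitude of an imprinted ring is given by (10), and it has a single zero below the equilibrium radius in every trap. The other modes have the amplitudes (19) and persist on the time scale of the ring motion. Kelvin waves modify the dipole amplitude according to (21) and (22), with no parity effect at leading order and no frequency shift.

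Apart from (9) and Theorem 3(a), the statements about the GPE are asymptotic as $\varepsilon\to0$. We have no rate in (15), and we do not resolve the $O(\varepsilon)$ displacement of the core by the sound.

## APPENDIX: PROOF OF EQ. (18)

We adapt the relative-energy argument of Jerrard and Smets for the binormal flow [17]. The motion law (14) enters only as a tool for identifying the stress. Throughout, $E\le CL$.

### 1. The surface layer

Put $\delta=\varepsilon^{2/3}$ and $h=\sqrt\rho\,\chi(\rho/\delta)$. Then $|\nabla h|\le C\rho^{-1/2}$ and $|\Delta h|\le C\rho^{-3/2}$, and both vanish for $\rho\le\delta$. Hence $\|\nabla h\|_2^2=O(L)$ and

$$E_0\le E(h)=\tfrac12\|\nabla h\|_2^2+O(1).$$

Define

$$\mathcal D\psi=\nabla\psi-\frac{\psi}{|\psi|}\nabla h,\qquad e=\tfrac12|\mathcal D\psi|^2+\tfrac12\sigma^2+\varepsilon^{-2}U|\psi|^2,$$

with $\psi/|\psi|=1$ at zeros. Expanding the square gives

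$$\int e=E-\tfrac12\|\nabla h\|_2^2+\int(|\psi|-h)\Delta h .$$

We have $\big||\psi|-h\big|\le\varepsilon|\sigma|\rho^{-1/2}+\sqrt\rho\,\mathbf 1_{\rho<2\delta}$ in $D$, and $\int_{\rho>\delta}\rho^{-4}\le C\varepsilon^{-2}$. The last integral is therefore $O(L^{1/2})$. Applying this also to $\eta$, for which $\int e\ge0$, we obtain

$$\int e=E-E_0+O(L^{1/2}).\tag{A1}$$

### 2. A test field

In a thin tube around $\gamma_\tau$, let $y$ be the displacement from the nearest point of the curve. Put $d=|y|$ and $\Pi=I-\mathbf t\otimes\mathbf t$. Quantities defined on the curve are extended as constants on normal discs.

The field $W_0=\rho^{-1}\mathrm{curl}(\rho\mathbf t)$ equals (14) on the curve. There, let $N$ be the trace-free part of the normal block of $\mathrm{sym}\,DW_0$, and let $\mathbf m=\Pi(\mathrm{sym}\,DW_0)\mathbf t$. Set

$$Y=\chi_0(d)\left[(1-Kd^2)\mathbf t-\tfrac12(Ny)\times y-\tfrac23(\mathbf m\cdot y)\,\mathbf t\times y\right],\qquad X=\rho Y,\qquad W=\rho^{-1}\mathrm{curl}X .$$

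Here $0\le\chi_0\le1$ is a smooth cutoff supported in the tube and equal to one near the curve. Choose $K$ large, and then the tube so thin that $Kd^2\le\frac12$. For $|\xi|\le1$ we then have, in the tube,

$$1-Y\cdot\xi\ge c\,(d^2+\kappa),\qquad\kappa=1-\mathbf t\cdot\xi ,\tag{A2}$$

with $c>0$. Outside the tube $Y=0$.

Taking the curl gives

$$W=W_0-2Ky\times\mathbf t-Ny-2(\mathbf m\cdot y)\mathbf t+O(d^2).$$

Thus $W$ transports $\gamma_\tau$. The $K$ term has an antisymmetric gradient on the curve, and the next two terms cancel $N$ and $\mathbf m$. So, for some scalars $\alpha_1,\alpha_2$,

$$\mathrm{sym}\,DW=\alpha_1\Pi+\alpha_2\,\mathbf t\otimes\mathbf t+O(d).\tag{A3}$$

The function $G(\tau,x,v)=\rho|v|-X\cdot v$ is nonnegative. It vanishes on the manifold $\mathcal M$ where $x\in\gamma_\tau$ and $v$ is a positive multiple of $\mathbf t$. The vector field

$$\mathcal V=\partial_\tau+W\cdot\nabla_x+((v\cdot\nabla)W)\cdot\nabla_v$$

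is tangent to $\mathcal M$. Since $G$ and its first derivatives vanish on $\mathcal M$, so do $\mathcal VG$ and its first derivatives. Using $\mathrm{div}(\rho W)=0$ and $W\times\mathrm{curl}X=0$, we find for $|v|=1$

$$\mathcal VG=-\rho\left[(I-v\otimes v):DW+\Lambda\cdot v\right],\qquad\Lambda=\rho^{-1}\left[\partial_\tau X+\nabla(W\cdot X)\right].$$

First set $v=\mathbf t$. Then differentiate in $v$ on $\mathcal M$ and use (A3). The two results are

$$\Pi:DW+\Lambda\cdot\mathbf t=O(d^2),\qquad\Pi\Lambda=O(d).\tag{A4}$$

### 3. Limits of the stress

We use the product estimate of Sandier and Serfaty (Theorem 1 of Ref. [18]). Suppose that $\int[|\nabla u|^2+\varepsilon^{-2}(1-|u|^2)^2]\le CL$ on a smooth bounded domain. Then, along a subsequence, $\mathrm{curl}\,\mathrm{Im}(\bar u\nabla u)$ converges in distributions to a measure $\omega$. For constant vectors $e_1,e_2$ and continuous compactly supported $\phi$,

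$$\liminf L^{-1}\|\phi\,e_1\cdot\nabla u\|_2\,\|\phi\,e_2\cdot\nabla u\|_2\ge\tfrac12\Big|\int\phi^2(e_1\times e_2)\cdot d\omega\Big| .$$

Take any sequence $\varepsilon\to0$, $\tau_\varepsilon\to\tau$, and apply this to $u=\psi/\sqrt\rho$ on compact subsets of $D$. Its vorticity is $\omega_\varepsilon=\mathrm{curl}(J/\rho)$. On such subsets, $S$ differs from $\rho\,\mathrm{Re}(\nabla\bar u\otimes\nabla u)$ and from $\mathrm{Re}(\overline{\mathcal D\psi}\otimes\mathcal D\psi)$ by $O(L^{1/2})$ in $L^1$. Along a subsequence we therefore have, locally in $D$,

$$\frac{e}{\pi L}\to\mu,\qquad\frac{S}{\pi L}\to\mathsf S\mu,\qquad\frac{\sigma^2}{2\pi L}\to\nu\mu,\qquad\frac{\rho\,\omega_\varepsilon}{2\pi}\to\xi\mu .$$

The densities obey $\mathsf S\ge0$, $\nu\ge0$ and $\frac12\mathrm{tr}\,\mathsf S+\nu=1$. The product estimate shows that the limiting vorticity has a density with respect to $\mu$. Differentiation of measures then gives, $\mu$-almost everywhere,

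$$|(e_1\times e_2)\cdot\xi|^2\le(e_1\cdot\mathsf Se_1)(e_2\cdot\mathsf Se_2).$$

In particular $|\xi|\le1$.

In the tube, let $s_1,s_2$ be the eigenvalues of the normal block of $\mathsf S$. Then $\sqrt{s_1s_2}\ge1-\kappa$, so

$$\tfrac12(\sqrt{s_1}-\sqrt{s_2})^2+\tfrac12\mathbf t\cdot\mathsf S\mathbf t+\nu\le\kappa .$$

Together with $\mathsf S\ge0$ and $|\xi|\le1$, this yields

$$\nu+\mathbf t\cdot\mathsf S\mathbf t+|s_1+s_2-2|\le C\kappa,\qquad|\mathsf S-\Pi|+|\xi-\mathbf t|\le C\sqrt\kappa .\tag{A5}$$

Now write

$$\Lambda\cdot\xi+\mathsf S:DW+\nu\,\mathrm{div}W=(\Lambda\cdot\mathbf t+\Pi:DW)+\Lambda\cdot(\xi-\mathbf t)+(\mathsf S-\Pi):DW+\nu\,\mathrm{div}W .$$

By (A3)–(A5), each term on the right is $O(d^2+d\sqrt\kappa+\kappa)$. With (A2) we conclude that

$$|\Lambda\cdot\xi+\mathsf S:DW+\nu\,\mathrm{div}W|\le C(1-Y\cdot\xi).\tag{A6}$$

### 4. Propagation in time

Define

$$H(\tau)=\frac{E-E_0}{\pi L}-\frac1{2\pi}\int X\cdot\omega_\varepsilon .$$

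Along the subsequences above, we may assume that $(E-E_0)/(\pi L)\to M$. By (A1), $M\ge\mu(D)$, and

$$H\to M-\mu(D)+\int(1-Y\cdot\xi)\,d\mu\ \ge0 .\tag{A7}$$

We have $\int X\cdot\omega_\varepsilon=\int W\cdot J$. The first term on the right of (5) vanishes for this $W$, because $\mathrm{div}(\rho W)=0$. Also $\int\nabla(W\cdot X)\cdot\omega_\varepsilon=0$. Equation (5) therefore gives

$$\frac{dH}{d\tau}\to-\int\left(\Lambda\cdot\xi+\mathsf S:DW+\nu\,\mathrm{div}W\right)d\mu .$$

The sequence $\tau_\varepsilon$ was arbitrary, so (A6) and (A7) imply, uniformly on $[0,T]$,

$$H\ge-o(1),\qquad dH/d\tau\le CH+o(1).$$

The initial vorticity gives $H(0)=(E-E_0)/(\pi L)-\ell+o(1)$. With (8), this forces $H(0)\to0$ and $M=\ell$. Gronwall's inequality now gives $H\to0$ uniformly.

By (A2), (A5) and (A7), every limit $\mu$ has total mass $\ell$ and is carried by $\gamma_\tau$, with $\xi=\mathbf t$, $\mathsf S=\Pi$ and $\nu=0$. The limiting vorticity $2\pi\mathbf t\mu/\rho$ is divergence free, so $\mu$ is a constant multiple of $\rho\,ds$. Its mass fixes the constant to be one.

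It follows that $\int e=o(L)$ outside a fixed tube around $\gamma_\tau$. There, the Cauchy-Schwarz inequality gives $S=\nabla h\otimes\nabla h+o(L)$ in $L^1$. Inside the tube, $\nabla h$ is bounded and $S/(\pi L)\to\Pi\rho\,ds$. The other three terms of $\mathcal R$ in (16) are $o(L)$. This proves (18) with $c_\varepsilon=\int D^2f:\nabla h\otimes\nabla h$. The estimate is uniform because $\tau_\varepsilon$ was arbitrary. ∎
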